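# Optimal sensitivity of an entangled spinor interferometer with detection noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best phase sensitivity available from $N$ atoms when the population imbalance is read out with Gaussian noise $\sigma$ and only linear operations follow the phase shift. For large $N$ it is $\Delta\varphi=[2\sigma+1+O(1/\sigma)]/N$. No input state, estimator or fixed linear mixing with auxiliary modes does better. We prove that weakly seeded, resonant spin-changing collisions miss this limit by at least a factor of about four in variance. We then show that seeded collisions at zero quadratic Zeeman shift, refocused by one Zeeman pulse, attain it. For $N=10^4$ and $\sigma=8$, the protocol without the pulse already improves on resonant collisions by more than 5 dB and lies within 0.9 dB of the limit. All results are analytic and include pump depletion.

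## I. Introduction

Entangled atoms can resolve phases below the standard quantum limit (SQL), but the gain is easily lost to errors in atom counting. One remedy is interaction-based readout, in which nonlinear dynamics amplify the signal before detection [1–3]. With suitable global control, the ideal sensitivity can then be recovered [4,5]. Such control is difficult in interferometers that separate the atoms in space, where usually only linear operations are available after the phase is acquired.

Guan, Biedermann, Schwettmann and Lewis-Swan [6] studied this setting for a spin-1 Bose-Einstein condensate, building on Refs. [7,8]. With $\bar n$ atoms scattered out of the $m_F=0$ pump and large noise $\sigma$, they found $(\Delta\varphi)^2\simeq12\sigma^2/\bar n^2$ for collisions triggered by vacuum fluctuations. A small coherent seed lowers this to about $4\sigma^2/\bar n^2$. Their simulations gave the best sensitivity when about half of the pump had been converted.

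This leaves two questions. The first is whether another state, estimator or linear readout could do better. Fröwis, Sekatski and Dür [2] noted a resolution limit for a displaced oscillator and argued heuristically for one in spin ensembles. The bounds of Refs. [3–5] allow nonlinear control, or concern independent readout errors on each atom. We are not aware of a proof of the limit for linear readout with counting noise.

The second question is whether the native collisions can reach that limit. Extreme spin-squeezed states [9] are natural candidates, and Heisenberg scaling of squeezing has been predicted for engineered interactions [10,11]. A recent analysis of polarized spinor condensates found the weaker one-axis-twisting scaling [12], for which $N\Delta\varphi$ diverges at fixed $\sigma$.

Here we answer both questions. Let $\Delta\varphi_{\rm opt}$ be the sensitivity optimized over all $N$-atom states, all linear readouts of a fixed number of modes, and all estimators. We prove that as $N\to\infty$ the upper and lower limits of $N\Delta\varphi_{\rm opt}$ both satisfy

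$$
N\Delta\varphi_{\rm opt}\to 2\sigma+1+O(1/\sigma),\tag{1}
$$

and that seeded spin-changing collisions achieve this value.

Section II defines the model. Section III gives the lower bounds, and Sec. IV gives the protocol that meets them. Section V evaluates the results for a finite condensate, and Sec. VI discusses their scope. The proofs are in Appendices A–D.

## II. Model system

### A. Few-mode Hamiltonian

We use the single-mode Hamiltonian [6,13], with $\hbar=1$ and in the frame rotating with the linear Zeeman shift:

$$
\hat H=g\big(\hat a_0^2\hat a_1^\dagger\hat a_{-1}^\dagger+{\rm h.c.}\big)+g\hat n_0\hat N_++\frac g2\hat S_z^2-q\hat N_+ .\tag{2}
$$

Here $\hat N_+=\hat n_1+\hat n_{-1}$ and $\hat S_z=\hat n_1-\hat n_{-1}$. The total spin is $\hat{\mathbf S}=\sum_j\hat{\mathbf f}_j$, where $\hat{\mathbf f}_j$ is the spin of atom $j$. Using $\hat S_+=\sqrt2(\hat a_1^\dagger\hat a_0+\hat a_0^\dagger\hat a_{-1})$ gives

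$$
\hat H=\frac g2\hat{\mathbf S}^2-gN-\Big(q-\frac g2\Big)\hat N_+ .\tag{3}
$$

By *zero shift* we mean the rotationally symmetric point $q=g/2$, where $\hat H=g\sum_{i<j}\hat{\mathbf f}_i\cdot\hat{\mathbf f}_j$. We take $g>0$. The case $g<0$ follows by complex conjugation, with the sign of any Zeeman pulse reversed.

### B. Initial state

Our protocol starts from $|\zeta\rangle^{\otimes N}$, with

$$
|\zeta\rangle=\cos\gamma\,|0\rangle+\sin\gamma\,\frac{|1\rangle+|{-1}\rangle}{\sqrt2},\qquad n_s=N\sin^2\gamma .\tag{4}
$$

This is the dual seed of Ref. [6] at fixed atom number, with $n_s$ seed atoms on average. Magnetization is conserved for every $q(t)$, so $\langle\hat S_z\rangle=0$ and $\langle\hat S_z^2\rangle=n_s$ at all times.

### C. SU(2) atom interferometer

Define $\hat J_x+i\hat J_y=\hat a_1^\dagger\hat a_{-1}$ and $\hat J_z=\hat S_z/2$. Up to a relabelling of its outputs, the Mach-Zehnder (MZ) sequence acts as $e^{-i\varphi\hat J_y}$.

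Each recorded population carries independent Gaussian noise of variance $2\sigma^2$. The noise on $\hat J_z$ therefore has variance $\sigma^2$, as in Ref. [6]. Every locally unbiased estimator, and every sensitivity obtained by error propagation, obeys $(\Delta\varphi)^2\ge1/F_C$, where $F_C$ is the classical Fisher information of the noisy record.

We also consider a general *linear readout*. The two arms, the pump and any auxiliary modes, $L$ modes in total, are mixed by an arbitrary single-particle unitary and then counted. The modes may be entangled in any way, and $N$ counts all of their atoms. This includes using the pump as a local oscillator.

## III. Sensitivity limit imposed by detection noise

### A. Mach-Zehnder readout

Set $\alpha=1/(8\sigma^2)$. Appendix A shows that for every state, working point and real $\lambda$,

$$
F_C\le4\big(1-2\lambda+\lambda^2\cosh2\alpha\big)\langle\hat J_y^2\rangle+4\lambda^2\sinh2\alpha\,\langle\hat J_x^2\rangle .\tag{5}
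$$

The two terms describe competing requirements. Beating projection noise needs a large spin component along $y$, while moving the signal across the detector resolution needs a large component along $x$. The parameter $\lambda$ divides the signal between the state and the noise, as in Stam's inequality [14]. The derivation is in the spirit of the purification bounds of Refs. [15,16].

The two coefficients are equal for $\lambda^{-1}=1+\sqrt{1-e^{-2\alpha}}$. Since $\hat J_x^2+\hat J_y^2\le\hat N_+(\hat N_++2)/4$, we obtain

$$
\Delta\varphi\ge\frac{\kappa_{\rm MZ}}{\sqrt{\langle\hat N_+(\hat N_++2)\rangle}},\qquad
\kappa_{\rm MZ}=\frac{1+\sqrt{1-e^{-2\alpha}}}{\sqrt{\sinh2\alpha}}=2\sigma+1+O(\sigma^{-2}).\tag{6}
$$

This holds for all atom numbers, including fluctuating ones.

### B. Arbitrary linear readout

Set $\nu=2\sinh\alpha$. For any $N$-atom state and any linear readout, Appendix A gives

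$$
F_C\le\frac{\langle\hat N_+\rangle(N+L/2)+N+\nu N(N+2)}{(1+\nu^{-1/2})^2},\tag{7}
$$

where $\hat N_+$ counts the atoms that pass through the two arms. Using $\langle\hat N_+\rangle\le N$ and $L\geq2$,

$$
\Delta\varphi\ge\frac{\kappa_{\rm lin}}{\sqrt{N(N+1+L/2)}},\qquad
\kappa_{\rm lin}=\frac{1+\nu^{-1/2}}{\sqrt{1+\nu}}=2\sigma+1+O(1/\sigma).\tag{8}
$$

This is the lower bound in Eq. (1). Equation (7) also shows that approaching it requires almost all atoms to pass through the arms, even if a local oscillator is used.

### C. Resonant collisions

The protocol of Ref. [6] quenches to the resonance $q=g(N-n_s)$. Energy conservation then limits the conversion. For either seed configuration of that work, at fixed $N$, Appendix B shows that $\langle\hat N_+^2\rangle^{1/2}\le(N+n_s)/2+1$ at all times. Equation (6) gives

$$
\Delta\varphi\ge\frac{2\kappa_{\rm MZ}}{N+n_s+4}.\tag{9}
$$

For $n_s\ll N$ this is twice the limit (1). No choice of interaction time or of estimator at the MZ output can remove the factor.

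## IV. Dynamics and attainable sensitivity in the fully depleted regime

We now estimate $\varphi$ from the mean of $\hat J_z$ at $\varphi=0$. Define the contrast $\mathcal C=2\langle\hat J_x\rangle/N$. Conservation of magnetization gives the exact relation

$$
N\Delta\varphi=\frac{\sqrt{n_s+4\sigma^2}}{|\mathcal C|}.\tag{10}
$$

The task is therefore to convert the whole pump while keeping the relative phase of the $m_F=\pm1$ modes well defined.

### A. Conversion at zero shift

At zero shift the total spin is conserved. The seed gives it a mean value $N\sin2\gamma$ along $x$, and each atom precesses about this axis. A quarter turn carries $|0\rangle$ into the symmetric superposition of $|\pm1\rangle$.

Evrard *et al.* [17] analysed and observed the resulting population oscillations, including their damping by quantum fluctuations. Equation (10) requires a guarantee on the coherence between the two modes. For $1\le n_s<N/2$, evolve until

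$$
t_*=\frac{\pi}{2g(N-1)\sin2\gamma}\simeq\frac{\pi}{4g\sqrt{Nn_s}} .\tag{11}
$$

Appendix C proves that the exact $N$-atom state then has

$$
\mathcal C\ge1-\left(\sqrt{\frac{n_s}{N}}+\sqrt{\frac{3\pi^2}{16\,n_s}}\right)^2 .\tag{12}
$$

Choosing $n_s=\min(4\sigma,\sqrt N)$ yields

$$
N\Delta\varphi\le2\sigma\big[1+O(1/\sigma)+O(N^{-1/2})\big].\tag{13}
$$

The protocol is thus optimal to leading order whenever $N$ and $\sigma$ are both large, whatever their ratio.

### B. Refocusing with a Zeeman pulse

Fluctuations in the length of $\hat{\mathbf S}$ make some components of the state precess too fast and others too slowly. This leaves atoms in the pump and raises the constant term in $N\Delta\varphi$.

A short pulse of the quadratic Zeeman shift corrects the spread by acting as a lens. The idea draws on the rotor description of spinor condensates [18] and on the focusing of kicked rotors [19]. Steps in $q$ have also been proposed for preparing twin-Fock states [20].

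Let $\tau_1=\pi/(4\sqrt{n_s})$ and choose any $\tau_2>0$. The sequence is:

1. Evolve at zero shift for a time $\tau_1/(g\sqrt N)$.
2. Apply the pulse $e^{i\chi\hat N_+}$ with area $\chi=1/(2\tau_2\sqrt N)$.
3. Evolve at zero shift for a time $\tau_2/(g\sqrt N)$.

Appendix D proves that at fixed $n_s$ and $\tau_2$,

$$
\lim_{N\to\infty}\mathcal C\ge1-\frac1{2n_s}-\frac{11}{n_s^3}-4\tau_2^2(2n_s+1).\tag{14}
$$

For $\tau_2\le\tau_1/n_s$ the right-hand side is $1-1/(2n_s)+O(n_s^{-2})$. With the seed $n_s=2\sigma$, Eq. (10) gives

$$
\lim_{N\to\infty}N\Delta\varphi\le\frac{\sqrt{4\sigma^2+2\sigma}}{1-1/(4\sigma)+O(\sigma^{-2})}=2\sigma+1+O(1/\sigma).\tag{15}
$$

Equations (8) and (15) together prove Eq. (1).

## V. Analysis of a finite system

The table evaluates the bounds for $N=10^4$ and $\sigma=8$, the parameters simulated in Ref. [6]. The gain is measured relative to the SQL for all $N$ atoms, $(\Delta\varphi)^2=1/N$.

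| Scheme | Equations | $N\Delta\varphi$ | Gain (dB) |
|---|---|---|---|
| Resonant collisions, $n_s\le100$, any time and estimator | (9) | $\ge33.6$ | $\le9.48$ |
| Zero shift, $n_s=32$, no pulse, $\hat J_z$ signal | (10), (12) | $\le18.62$ | $\ge14.60$ |
| Any state, MZ readout | (6) | $\ge16.99$ | $\le15.40$ |
| Any state, any linear readout of three modes | (8) | $\ge16.96$ | $\le15.42$ |

The zero-shift protocol gains at least 5.1 dB over the resonant one. No further change of state or linear readout can add more than 0.82 dB.

The expansion (1) is already accurate at this noise level. For $n_s=16$ and $\tau_2\to0$, Eq. (14) gives $\lim_{N\to\infty}N\Delta\varphi\le17.08$. The large-$N$ optimum at $\sigma=8$ therefore lies between 16.96 and 17.08.

## VI. Discussion and outlook

With linear readout, counting noise replaces the Heisenberg limit $1/N$ by $(2\sigma+1)/N$, up to the corrections stated above. Seeded collisions and the simplest population signal suffice to reach this limit. Conversely, a substantial improvement requires a resource outside this class, such as interactions after the phase shift.

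The protocol has practical costs. For the example of Sec. V it needs $gNt_*\approx14$, compared with about 3 on resonance, so it is more exposed to atom loss. It also needs a small residual Zeeman shift. Equation (D3) suggests that the shift matters once it is comparable to $gn_s$, although this is only an estimate. The zero-shift regime has so far been demonstrated in Ref. [17] with about one hundred atoms.

Our attainability proofs assume the single-mode model, fixed $N$ and $g$, no loss, and an instantaneous pulse. They concern estimation near $\varphi=0$. The lower bounds make no assumption about state preparation, but we do not claim that they are sharp for $\sigma\lesssim1$. They do not cover readouts that adapt within a single shot to earlier counts, and that case remains open.

## Appendix A: Bounds on the classical Fisher information

### 1. General inequality

By convexity of $F_C$, it suffices to treat pure states. Let $|\psi\rangle$ be the state at the detectors, with amplitudes $\psi_{\mathbf n}$ in the Fock basis of the detected modes $\hat b_k$. It obeys

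$$
\partial_\varphi|\psi\rangle=-i\hat G|\psi\rangle,\qquad \hat G=\sum_{kl}\mathsf G_{kl}\hat b_k^\dagger\hat b_l .
$$

The Hermitian matrix $\mathsf G$ has eigenvalues $1/2$ and $-1/2$, and all others are zero. Write $\hat G=\sum_{\mathbf d}\hat G_{\mathbf d}$, where $\hat G_{\mathbf d}$ changes $\mathbf n$ by $\mathbf d$.

Let $\Gamma$ be the Gaussian density of the noise. The record $\mathbf x$ has density $P(\mathbf x)=\sum_{\mathbf n}\Gamma(\mathbf x-\mathbf n)|\psi_{\mathbf n}|^2$, so

$$
\partial_\varphi P=2\,{\rm Im}\sum_{\mathbf n,\mathbf d}\psi_{\mathbf n}^*\,\Gamma(\mathbf x-\mathbf n)\langle\mathbf n|\hat G_{\mathbf d}|\psi\rangle .
$$

The sum

$$
\sum_{\mathbf n,\mathbf n'}\psi^*_{\mathbf n}\,\Gamma\Big(\mathbf x-\frac{\mathbf n+\mathbf n'}2\Big)\langle\mathbf n|\hat G|\mathbf n'\rangle\psi_{\mathbf n'}
$$

is real. We may therefore subtract $\lambda$ times it inside the imaginary part. With $\rho_{\mathbf d}(\boldsymbol\xi)=\Gamma(\boldsymbol\xi+\mathbf d/2)/\Gamma(\boldsymbol\xi)$, the Cauchy-Schwarz inequality then gives

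$$
\frac{(\partial_\varphi P)^2}{P}\le4\sum_{\mathbf n}\Gamma(\mathbf x-\mathbf n)\Big|\sum_{\mathbf d}\big[1-\lambda\rho_{\mathbf d}(\mathbf x-\mathbf n)\big]\langle\mathbf n|\hat G_{\mathbf d}|\psi\rangle\Big|^2 .
$$

The required Gaussian integrals are $\int\Gamma\rho_{\mathbf d}=1$ and $\int\Gamma\rho_{\mathbf d}\rho_{\mathbf d'}=e^{\alpha\mathbf d\cdot\mathbf d'}$. Integrating over $\mathbf x$,

$$
F_C\le4(1-\lambda)^2\langle\hat G^2\rangle+4\lambda^2\sum_{\mathbf d,\mathbf d'}\big(e^{\alpha\mathbf d\cdot\mathbf d'}-1\big)\langle\hat G_{\mathbf d}^\dagger\hat G_{\mathbf d'}\rangle .\tag{A1}
$$

### 2. Mach-Zehnder readout

Here $\hat G=\hat J_y=\hat G_++\hat G_-$, with shifts $\pm(1,-1)$ and $\hat G_+-\hat G_-=-i\hat J_x$. The double sum in Eq. (A1) equals

$$
(\cosh2\alpha-1)\langle\hat J_y^2\rangle+\sinh2\alpha\,\langle\hat J_x^2\rangle ,
$$

which proves Eq. (5). The bound can be applied separately at each pump population. It therefore remains true even if the pump is counted exactly.

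### 3. Arbitrary linear readout

Each nonzero shift has one entry $+1$ and one entry $-1$. Checking the five cases $\mathbf d\cdot\mathbf d'=0,\pm1,\pm2$ gives, for nonzero shifts,

$$
\begin{aligned}
e^{\alpha\mathbf d\cdot\mathbf d'}-1={}&\sinh\alpha\;\mathbf d\cdot\mathbf d'+(\cosh\alpha-1)\sum_k|d_k||d_k'|\\
&+(e^\alpha-1)^2\delta_{\mathbf d,\mathbf d'}+(1-e^{-\alpha})^2\delta_{\mathbf d,-\mathbf d'} .
\end{aligned}\tag{A2}
$$

Zero shifts do not contribute to the double sum. Since $\sum_{\mathbf d}d_k\hat G_{\mathbf d}=[\hat n_k,\hat G]$, the first term contributes $\sinh\alpha\sum_k\|[\hat n_k,\hat G]\psi\|^2$. Call the contribution of the other three terms $\mathcal R$.

*Bounding $\mathcal R$.* Define

$$
\hat c_k=\sum_{l\ne k}\mathsf G_{kl}\hat b_l,\qquad \hat Z_k=\hat b_k^\dagger\hat c_k,\qquad \mu_k=\sum_{l\ne k}|\mathsf G_{kl}|^2 .
$$

The spectrum of $\mathsf G$ implies $\mu_k\le1/4$ and $\sum_k\mu_k\le1/2$. The operator $\hat c_k^\dagger\hat c_k$ commutes with $\hat n_k$ and is at most $\mu_kN$. Also $\sum_{\mathbf d}|d_k|\hat G_{\mathbf d}=\hat Z_k+\hat Z_k^\dagger$. Hence

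$$
\sum_k\|(\hat Z_k+\hat Z_k^\dagger)\psi\|^2\le2\sum_k\big\langle(2\hat n_k+1)\hat c_k^\dagger\hat c_k+\mu_k\hat n_k\big\rangle\le N^2+\tfrac32N .
$$

Similarly,

$$
\sum_{\mathbf d\ne0}\|\hat G_{\mathbf d}\psi\|^2=\sum_{k\ne l}|\mathsf G_{kl}|^2\langle(\hat n_k+1)\hat n_l\rangle\le\tfrac14N(N+1).
$$

By Cauchy-Schwarz, the same bound holds for $|\sum_{\mathbf d\neq0}\langle\hat G_{\mathbf d}^\dagger\hat G_{-\mathbf d}\rangle|$. The last two coefficients in Eq. (A2) add to $4\cosh\alpha(\cosh\alpha-1)$. Therefore

$$
\mathcal R\le\sinh^2\!\alpha\;N(N+2).
$$

Choosing $\lambda=1/(1+\sqrt\nu)$ in Eq. (A1) now gives

$$
F_C\le\frac{4\langle\hat G^2\rangle+2\sum_k\|[\hat n_k,\hat G]\psi\|^2+\nu N(N+2)}{(1+\nu^{-1/2})^2}.\tag{A3}
$$

*Bounding the leading terms.* Let $\hat h_k=\sum_l\mathsf G_{kl}\hat b_l$ and

$$
\hat Y_{kl}=[\hat b_k^\dagger\hat b_l,\hat G]=\hat b_k^\dagger\hat h_l-\hat h_k^\dagger\hat b_l .
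$$

The operator $\hat R=\sum_k\hat h_k^\dagger\hat h_k$ equals $\hat N_+/4$. Using ${\rm tr}\,\mathsf G=0$ and ${\rm tr}\,\mathsf G^2=1/2$, we find on the $N$-atom space

$$
\begin{aligned}
\sum_{kl}\hat h_l^\dagger\hat b_k\hat b_k^\dagger\hat h_l&=(N+L-1)\hat R,\\
\sum_{kl}\hat b_l^\dagger\hat h_k\hat h_k^\dagger\hat b_l&=(N-1)\hat R+N/2,\\
\sum_{kl}\hat h_l^\dagger\hat b_k\hat h_k^\dagger\hat b_l&=\hat G^2-\hat R .
\end{aligned}
$$

The sum $\sum_{kl}\hat Y_{kl}^\dagger\hat Y_{kl}$ is the first line plus the second, minus the third and its adjoint. Thus

$$
4\hat G^2+2\sum_{kl}\hat Y_{kl}^\dagger\hat Y_{kl}=\hat N_+(N+L/2)+N .
$$

Dropping the nonnegative terms with $k\ne l$ and substituting in Eq. (A3) proves Eq. (7).

## Appendix B: Depletion under resonant collisions

Let $\hat I=\hat a_0^2\hat a_1^\dagger\hat a_{-1}^\dagger+{\rm h.c.}$ On resonance, the operator

$$
\hat K=\hat H/g-\hat S_z^2/2=\hat I+\hat n_0\hat N_+-(N-n_s)\hat N_+
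$$

is conserved.

For the single and dual seeds of Ref. [6], initially $\langle\hat I\rangle\ge0$ and $\langle\hat n_0\hat N_+\rangle=(N-1)n_s(1-n_s/N)$. It follows that $\langle\hat K\rangle\ge-n_s$.

Now take $\hat B=\hat a_0^\dagger\hat a_1$ and $\hat D=\hat a_0\hat a_{-1}^\dagger$. Then

$$
\hat I=\hat B^\dagger\hat D+\hat D^\dagger\hat B\le\hat B^\dagger\hat B+\hat D^\dagger\hat D\le\hat n_0\hat N_++N .
$$

Substituting $\hat n_0=N-\hat N_+$ gives

$$
2\langle\hat N_+^2\rangle\le(N+n_s)\big(\langle\hat N_+\rangle+1\big).
$$

Put $y=\langle\hat N_+^2\rangle^{1/2}$. Then $2(y^2-1)\le(N+n_s)(y+1)$, so $y\le(N+n_s)/2+1$. Equation (9) follows from Eq. (6) and $\langle\hat N_+(\hat N_++2)\rangle\le(y+1)^2$.

## Appendix C: Contrast at finite atom number

We use the Cartesian basis

$$
|x\rangle=\frac{|{-1}\rangle-|1\rangle}{\sqrt2},\qquad |y\rangle=i\,\frac{|{-1}\rangle+|1\rangle}{\sqrt2},\qquad |z\rangle=|0\rangle ,
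$$

with projectors $\hat P_x,\hat P_y,\hat P_z$. In this basis $(\hat f_i)_{jk}=-i\epsilon_{ijk}$, and

$$
|\zeta\rangle=\cos\gamma\,|z\rangle-i\sin\gamma\,|y\rangle,\qquad \langle\hat{\mathbf f}\rangle_\zeta=\sin2\gamma\,\mathbf e_x .
$$

By permutation symmetry, $\mathcal C=\langle\hat P_y-\hat P_x\rangle$ evaluated on atom 1.

*Reduction to one atom.* At zero shift, $\hat H=\hat V+\hat H'$, where $\hat V=g\hat{\mathbf f}_1\cdot\hat{\mathbf S}'$ and $\hat{\mathbf S}'$ is the total spin of the other atoms. The term $\hat H'$ is a function of $\hat{\mathbf S}'^2$, so it commutes with $\hat V$ and with every operator on atom 1. We may therefore compute $\mathcal C$ from $|\Psi\rangle=e^{-i\hat Vt_*}|\zeta\rangle^{\otimes N}$.

*Comparison with a rigid rotation.* Let $\hat V_0=\omega\hat f_{1,x}$ with $\omega=g(N-1)\sin2\gamma$. This rotates atom 1 to

$$
|\zeta_\beta\rangle=\cos\gamma\big(\cos\beta|z\rangle-\sin\beta|y\rangle\big)-i\sin\gamma\big(\cos\beta|y\rangle+\sin\beta|z\rangle\big),\qquad\beta=\omega t .
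$$

The difference of the generators is $\hat V-\hat V_0=g\sum_{j\ge2}\hat{\mathbf f}_1\cdot(\hat{\mathbf f}_j-\langle\hat{\mathbf f}\rangle_\zeta)$. Acting on $|\zeta_\beta\rangle|\zeta\rangle^{\otimes(N-1)}$, its $N-1$ terms give mutually orthogonal vectors.

To find their norm, write $\hat{\mathbf f}_1\cdot\hat{\mathbf f}_2={\rm SWAP}-|\Omega\rangle\langle\Omega|$ with $|\Omega\rangle=|xx\rangle+|yy\rangle+|zz\rangle$. Then $(\hat{\mathbf f}_1\cdot\hat{\mathbf f}_2)^2=1+|\Omega\rangle\langle\Omega|$. We also have $\langle\Omega|\zeta_\beta,\zeta\rangle=\cos2\gamma\cos\beta$ and $\|\hat f_x\zeta_\beta\|=1$. Each vector thus has squared norm

$$
g^2\big[1+\cos^22\gamma\cos^2\beta-\sin^22\gamma\big]=g^2\cos^22\gamma\,(1+\cos^2\beta).
$$

Let $\eta$ be the distance between $|\Psi\rangle$ and $|\zeta_{\pi/2}\rangle|\zeta\rangle^{\otimes(N-1)}$. Duhamel's formula gives

$$
\eta\le\frac{\cot2\gamma}{\sqrt{N-1}}\int_0^{\pi/2}\sqrt{1+\cos^2\beta}\;d\beta .
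$$

By Cauchy-Schwarz, the square of the integral is at most $3\pi^2/8$. With $\epsilon=n_s/N\in[1/N,1/2)$, we have $(1-2\epsilon)^2\le(1-\epsilon)(1-1/N)$, and so

$$
\frac{\cot^22\gamma}{N-1}=\frac{(1-2\epsilon)^2}{4\epsilon(1-\epsilon)(N-1)}\le\frac1{4n_s}.
$$

Therefore $\eta^2\le3\pi^2/(32n_s)$.

*Contrast.* We have $1-\mathcal C=\|\hat A\Psi\|^2$, where $\hat A=\hat P_z+\sqrt2\hat P_x$ acts on atom 1. Since $\|\hat A\zeta_{\pi/2}\|=\sin\gamma$ and $\|\hat A\|=\sqrt2$, the triangle inequality gives $1-\mathcal C\le(\sin\gamma+\sqrt2\eta)^2$. This proves Eq. (12).

## Appendix D: Large-$N$ limit of the refocused protocol

### 1. Notion of convergence

Let $\hat{\mathbf s}=\hat{\mathbf S}/\sqrt N$. Call an operator *local* if it acts on a fixed number $\ell$ of labelled atoms and does not depend on $N$.

We say that symmetric states $\Psi_N$ converge to a random pair $(\mathbf s,\mathbf v)$, with $\mathbf v$ a real unit vector, if

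$$
\langle\hat O\,w(\hat{\mathbf s})\rangle\to\mathbb E\big[\langle\mathbf v^{\otimes\ell}|\hat O|\mathbf v^{\otimes\ell}\rangle\,w(\mathbf s)\big]\tag{D1}
$$

for every local $\hat O$ and every ordered product $w$ of components of $\hat{\mathbf s}$. This property extends in two ways.

(i) The commutator $[\hat s_i,\hat O]$ is $N^{-1/2}$ times a local operator. Local factors may therefore stand anywhere in the product without changing the limit.

(ii) The product may also contain averages $N^{-1}\sum_j\hat B_j$ of single-atom operators. In the limit, each is replaced by $\langle\mathbf v|\hat B|\mathbf v\rangle$. To see this, expand the sums. All but a fraction $O(1/N)$ of the terms place each $\hat B$ on a new atom. By symmetry the terms take finitely many values, each of which converges by (i).

### 2. The three elementary steps

*Initial state.* Here $\hat{\mathbf s}$ is a normalized sum over independent atoms, and its mean tends to $r_0\mathbf e_x$ with $r_0=2\sqrt{n_s}$. Only pairings survive in its centred moments. The pair correlator tends to $\langle z|\hat f_i\hat f_j|z\rangle={\rm diag}(1,1,0)$, which is symmetric, so the ordering is irrelevant.

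Removing $\ell$ atoms changes $\hat{\mathbf s}$ by $O(N^{-1/2})$ in norm, after which the expectation factorizes. Thus Eq. (D1) holds with $\mathbf v=\mathbf e_z$ and $\mathbf s=(X,Y,0)$. The variables $X$ and $Y$ are independent Gaussians of unit variance, with means $r_0$ and $0$.

*Evolution at zero shift.* Suppose Eq. (D1) holds and $\mathbf s$ has Gaussian tails. We show that evolution for a time $t=\tau/(g\sqrt N)$ produces

$$
(\mathbf s,\mathbf v)\mapsto(\mathbf s,\;e^{-i\tau\mathbf s\cdot\hat{\mathbf f}}\mathbf v),\tag{D2}
$$

which is a real rotation of $\mathbf v$ about $\mathbf s$ by the angle $\tau|\mathbf s|$.

The operator $w(\hat{\mathbf s})$ is conserved. Let $\hat{\mathbf S}_\ell$ be the spin of the atoms on which $\hat O$ acts. Then

$$
\tfrac12\hat{\mathbf S}^2=\hat{\mathbf S}_\ell\cdot\hat{\mathbf S}-\tfrac12\hat{\mathbf S}_\ell^2+\tfrac12(\hat{\mathbf S}-\hat{\mathbf S}_\ell)^2
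$$

is a sum of commuting terms. The last commutes with $\hat O$, and the second changes $\hat O$ by $O(gt)=O(N^{-1/2})$ in norm. With $\hat W=\hat{\mathbf S}_\ell\cdot\hat{\mathbf s}$, the evolved expectation is therefore

$$
\langle e^{-i\tau\hat W}\Psi_N|\,\hat O\,|e^{-i\tau\hat W}w\Psi_N\rangle+o(1).
$$

Replace each exponential by the first $m$ terms of its Taylor series. The error on $w\Psi_N$ has norm at most $\tau^m\|\hat W^mw\Psi_N\|/m!$, and likewise on $\Psi_N$. By (i), the large-$N$ limit of this bound is at most

$$
\frac{(\ell\tau)^m}{m!}\Big(\mathbb E\big[|\mathbf s|^{2m}w(\mathbf s)^2\big]\Big)^{1/2}.
$$

This tends to zero as $m\to\infty$ because $\mathbf s$ has Gaussian tails. The truncated expression converges by (i), and the same estimate controls its classical remainder. Taking $N\to\infty$ and then $m\to\infty$ proves Eq. (D2).

*Pulse.* Let $\chi=\Lambda/\sqrt N$ with $\Lambda$ fixed. Conjugation by $e^{i\chi\hat N_+}$ changes local operators by $O(N^{-1/2})$. It maps $\hat s_i$ to $\hat s_i+N^{-1}\sum_j\hat B_j$, where $\hat B=i\Lambda[\hat P_z,\hat f_i]+O(N^{-1/2})$. Expanding $\hat B$ in a fixed matrix basis and using (ii) gives

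$$
(\mathbf s,\mathbf v)\mapsto(\mathbf s+2\Lambda v_z\,\mathbf e_z\times\mathbf v,\;\mathbf v).\tag{D3}
$$

The change in $\mathbf s$ is bounded, so its tails remain Gaussian.

### 3. Contrast

Write the initial $\mathbf s$ as $r\mathbf e$, with $\mathbf e=(\cos\vartheta,\sin\vartheta,0)$. Under Eqs. (D2) and (D3), $\mathbf s$ stays along $\mathbf e$ and

$$
\mathbf v=\cos\beta\,\mathbf e_z+\sin\beta\,\mathbf e\times\mathbf e_z .
$$

The first stage gives $\beta=\tau_1r=\pi/2+u$, where $u=\tau_1(r-r_0)$. The pulse has $\Lambda=1/(2\tau_2)$ and changes $r$ to $r-\Lambda\sin2u$. The final angle therefore satisfies

$$
\beta-\frac\pi2=u-\frac12\sin2u+\tau_2r .
$$

The term linear in $u$ cancels, leaving $|u-\tfrac12\sin2u|\le\tfrac23|u|^3$.

For the initial Gaussian, $|u|\le\tau_1|\mathbf s-r_0\mathbf e_x|$, $\mathbb E|\mathbf s-r_0\mathbf e_x|^6=48$ and $\mathbb Er^2=4n_s+2$. Hence

$$
\mathbb E\cos^2\beta\le\frac89\,\mathbb Eu^6+2\tau_2^2\,\mathbb Er^2\le\frac{11}{n_s^3}+4\tau_2^2(2n_s+1).
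$$

The azimuthal spread follows from a Gaussian integral:

$$
\mathbb E\sin^2\vartheta=\int_0^\infty\mathbb E\big[Y^2e^{-pr^2}\big]\,dp=\int_0^\infty\frac{e^{-r_0^2p/(1+2p)}}{(1+2p)^2}\,dp=\frac{1-e^{-2n_s}}{4n_s}.
$$

Finally, Eq. (D1) applied to $\hat P_y-\hat P_x$ gives

$$
\lim_{N\to\infty}\mathcal C=\mathbb E\big[\sin^2\beta\cos2\vartheta\big]\ge1-2\,\mathbb E\sin^2\vartheta-\mathbb E\cos^2\beta .
$$

Inserting the two preceding estimates proves Eq. (14).
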